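# OPTIMAL GAUSSIAN APPROXIMATION OF THE EMPIRICAL PROCESS ON SPHERICAL HARMONICS

Claude

*Autonomous unpublished manuscript*

We prove a strong approximation for the empirical process on the spherical harmonics of an isotropic Gaussian field with estimated angular power spectrum. The partial sums over multipoles remain within an almost surely bounded distance of their Gaussian limit, and this distance has tails of order $\exp(-cy^{4/3})$. Neither statement can be improved. We deduce the exact rate in the functional limit theorem of Marinucci and Piccioni, and an $O(L^{-1/2})$ bound on the error in the size of the Kolmogorov–Smirnov test of Gaussianity at resolution $L$.

**1. Introduction.** Testing for Gaussianity is a standard step in the analysis of cosmic microwave background maps. Since only one sky is observed, asymptotic arguments must let the resolution $L$ of the experiment grow. Marinucci and Piccioni (2004) proposed tests based on the empirical process of the spherical harmonic coefficients; see Hansen, Marinucci, Natoli and Vittorio (2002) for an implementation. Their main theorem states that this process, summed over multipoles and corrected for bias, converges weakly to a modified Kiefer–Müller process. We know of no rate for this convergence. Our aim is to find the optimal one.

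Let $T$ be a centered, mean square continuous, isotropic Gaussian field on the sphere, with expansion $T=\sum_{l,m}a_{lm}Y_{lm}$. The coefficients $a_{lm}$, $1\le m\le l$, are independent complex Gaussian variables with $E|a_{lm}|^2=C_l>0$. As in Marinucci and Piccioni (2004), the terms with $m=0$ are omitted and each $C_l$ is estimated from its own row. The $l$th normalized row is then distributed as a vector of uniform spacings.

If the spectrum were known, one could apply the Kiefer approximation of Komlós, Major and Tusnády (1975) to the whole array and sum by parts. Estimation rescales each row by a different random factor, and this argument breaks down. Even for a single row, the best rate known to us is $l^{-1/4}(\log l)^{3/4}$, due to Aly, Beirlant and Horváth (1984); Bouzebda and Nessigha (2008) give local versions. Lo (2014) showed that the representation of spacings by exponential variables, as used in these works, cannot improve the exponent $1/4$, and asked for a method that reaches $l^{-1/2}\log l$. The multidimensional couplings surveyed by Zaitsev (2002) lose powers of the dimension. We shall approximate a whole block of rows $N<l\le 2N$ with total error $N^{-1/2}$, up to logarithms.

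To do so, we regard each row as the present state of a stationary Wright–Fisher diffusion. Its empirical measure obeys an equation with linear drift, so it is enough to couple the noise in that equation with a white noise. This is achieved by a triangular linear system in a two-parameter Haar basis. Comparing stationary laws through their dynamics goes back to Barbour (1990). Chatterjee (2012) used coupled diffusions in his proof of the Komlós–Major–Tusnády theorem for the simple random walk; see also Fathi and Mikulincer (2020). Two-parameter Haar expansions are classical in strong approximation [Castelle and Laurent-Bonvalot (1998)].

The paper is organized as follows. Section 2 defines the process and states the main results, which are proved in Section 3. Section 4 treats the Kolmogorov–Smirnov test and lists what remains open. Technical lemmas are in the Appendix. The letters $c,C$ denote positive absolute constants, not always the same. We write $\|\cdot\|$ for the supremum norm, $\|\cdot\|_q$ for the norm of $L^q(P)$, and $|\cdot|$ for Euclidean and Hilbert norms.

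**2. The empirical process and its approximation.** Put
$$X_{lm}=\frac{|a_{lm}|^2}{\widehat C_l},\qquad \widehat C_l=\frac1l\sum_{m=1}^l|a_{lm}|^2 .$$
The rows are independent, and the $l$th is uniform on the simplex $\{x_m\ge0,\ \sum_m x_m=l\}$. Any $k<l$ of its coordinates have joint density $e^{-s}g_{l-k}(l-s)/g_l(l)$, where $s$ is their sum and $g_j$ is the Gamma$(j)$ density. By Stirling's formula, there is an absolute constant $C_0>1$ with
$$g_{l-k}(l-s)/g_l(l)\le C_0\qquad\text{for }k\le l/2. \tag{1}$$

Let $\mu(dx)=e^{-x}dx$, $x_\alpha=-\log(1-\alpha)$ and $f_\alpha=\mathbb 1_{[0,x_\alpha]}$. Define
$$\widehat G_l(\alpha)=\frac1{\sqrt l}\sum_{m=1}^l\{f_\alpha(X_{lm})-\alpha\},\qquad K_L^*(\alpha,r)=\frac1{\sqrt L}\sum_{l=1}^{[Lr]}\widehat G_l(\alpha)-2\sqrt r\,b(\alpha)$$
for $\alpha,r\in[0,1]$, where $b(\alpha)=(1-\alpha)(x_\alpha^2/2-x_\alpha)$ and $b(1)=0$. We first need a uniform estimate of the bias.

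LEMMA 2.1. *There is a bounded function $b_0$ such that*
$$\Big\|\sum_{l\le n}E\widehat G_l-2\sqrt n\,b-b_0\Big\|\le Cn^{-1/2}.$$

PROOF. For $l\ge2$ and $x=x_\alpha$ we have $E\widehat G_l(\alpha)=\sqrt l\,\{e^{-x}-(1-x/l)_+^{l-1}\}$. For $x\le\sqrt l$, a Taylor expansion shows that the expression in braces is $b(\alpha)/l+O((1+x)^4e^{-x}/l^2)$. For $x>\sqrt l$, this expression and $b(\alpha)/l$ are both $O(l^{-2})$. Hence $\|E\widehat G_l-l^{-1/2}b\|\le Cl^{-3/2}$. Finally, $\sum_{l\le n}l^{-1/2}-2\sqrt n$ converges at rate $n^{-1/2}$. □

The modified Kiefer–Müller process $K^*$ is the continuous centered Gaussian field on $[0,1]\times[0,\infty)$ with covariance $(r_1\wedge r_2)\Gamma(\alpha_1,\alpha_2)$, where
$$\Gamma(\alpha_1,\alpha_2)=\operatorname{Cov}_\mu(f_{\alpha_1},f_{\alpha_2})-\operatorname{Cov}_\mu(f_{\alpha_1},x)\operatorname{Cov}_\mu(f_{\alpha_2},x)$$
and $\operatorname{Cov}_\mu(f_\alpha,x)=(1-\alpha)\log(1-\alpha)$. Since $f_\alpha$ is not affine, $\Gamma(\alpha,\alpha)>0$ for $0<\alpha<1$. If $B,B'$ are Brownian motions and $K^*,B,B'$ are independent, then
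$$K^*(\alpha,r)+(1-\alpha)\log(1-\alpha)B(r)+\alpha B'(r)\quad\text{is a Brownian sheet}, \tag{2}$$
as the covariances show.

Marinucci and Piccioni (2004, Theorem 2.1) proved that $K_L^*\Rightarrow K^*$ in $D[0,1]^2$. We study the unnormalized error
$$R_n(\alpha)=\sum_{l=1}^n\widehat G_l(\alpha)-2\sqrt n\,b(\alpha)-K^*(\alpha,n),\qquad n\ge0 .$$

THEOREM 2.1. *The array $\{X_{lm}\}$ and $K^*$ can be constructed on one probability space so that:*

(i) $P(\sup_n\|R_n\|>y)\le C\exp(-cy^{4/3})$ *for all $y>0$;*

(ii) *almost surely $R_n$ converges uniformly to a limit $R_\infty$, and $\|R_n-R_\infty\|=O(n^{-1/2}\log^{11/2}n)$.*

*Conversely, under any joint construction:*

(iii) *almost surely $\|R_{n'}-R_n\|\ge\frac12(n+1)^{-1/2}$ for all $0\le n<n'$, and*
$$P\big(\sup_n\|R_n\|>y\big)\ge\exp(-Cy^{4/3}),\qquad y\ge1 .$$

Thus the error can be made bounded, but it is never less than $1/2$ for $n\ge1$. The exponent $4/3$ is exact, and the rate in (ii) is exact up to the logarithmic factor.

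For the normalized fields on $[0,1]^2$, let $\pi_L$ be the infimum of those $\varepsilon$ for which some coupling satisfies $P(\|K_L^*-K^*\|>\varepsilon)\le\varepsilon$. This is the coupling form of the Prokhorov distance for the uniform metric, and it dominates the Prokhorov distance for the Skorohod metric. Let $d_L$ be the infimum of $E\|K_L^*-K^*\|$ over all couplings.

THEOREM 2.2. *As $L\to\infty$,*
$$\pi_L\asymp\frac{(\log L)^{3/4}}{\sqrt L},\qquad d_L\asymp\sqrt{\frac{\log L}{L}} .$$

The proofs do not use the weak convergence theorem, which they therefore recover.

**3. The strong approximation proof.** Fix a power of two $N\ge8$ and let $I=\{N+1,\dots,2N\}$. Our estimates involve a moment order $q$, and we set
$$\log N\le q\le N^2,\qquad \theta=q/N^2,\qquad \Lambda=\log(e/\theta).$$
The coupling itself will not depend on $q$.

Consider the probability measures $\nu(dx)=xe^{-x}dx$ and $\nu_l=l^{-1}\sum_mX_{lm}\delta_{X_{lm}}$. On $I\times[0,\infty)$ put $\bar\nu=N^{-1}\sum_{l\in I}\delta_l\otimes\nu$ and $\hat\nu=N^{-1}\sum_{l\in I}\delta_l\otimes\nu_l$. For bounded functions $u,v$ on this set, with sections $u_l,v_l$, let
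$$\Sigma(u,v)=\frac1N\sum_{l\in I}\operatorname{Cov}_{\nu_l}(u_l,v_l),\qquad \Sigma_0(u,v)=\frac1N\sum_{l\in I}\operatorname{Cov}_{\nu}(u_l,v_l).$$
Then $\Sigma(u,v)=\langle\mathbf s(u),\mathbf s(v)\rangle$, where $\mathbf s(u)$ is the vector with coordinates
$$\frac{\sqrt{X_{lm}X_{lm'}}}{l\sqrt N}\{u_l(X_{lm})-u_l(X_{lm'})\},\qquad l\in I,\ 1\le m<m'\le l .$$
We first construct a vector $\mathbf w(u)$, close to $\mathbf s(u)$, which represents $\Sigma_0$ in the same way.

Let $H(x)=\nu[0,x]$, and let $J$ run over the preimages under $H$ of the half-open dyadic subintervals of $[0,1)$. Let $h_J$ equal $1$ and $-1$ on the two children of $J$, and $0$ elsewhere. Let $\phi$ run over the constant $1$ and the discrete Haar functions of $I$, also with values $0,\pm1$. For $\lambda=(\phi,J)$ put $h_\lambda=\phi\otimes h_J$, let $|\lambda|$ be the $\bar\nu$-measure of its support, and put $e_\lambda=h_\lambda/\sqrt{|\lambda|}$. The $e_\lambda$ form an orthonormal basis of the functions in $L^2(\bar\nu)$ whose sections have $\nu$-mean zero.

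Order the indices by decreasing $|\lambda|$, breaking ties arbitrarily. Each index has finitely many predecessors. Define a lower triangular matrix $Q$ by
$$Q_{\lambda\lambda'}=\Sigma(e_\lambda,e_{\lambda'})\quad(\lambda'\prec\lambda),\qquad Q_{\lambda\lambda}=\tfrac12\{\Sigma(e_\lambda,e_\lambda)-1\}.$$
Enlarge the space containing the vectors $\mathbf s(u)$ to a Hilbert space $\mathbb H$ by adding orthonormal vectors $\boldsymbol\epsilon_\lambda$ orthogonal to it. Since $1+Q_{\lambda\lambda}\ge1/2$, the equations
$$\mathbf w_\lambda+\sum_{\lambda'\preceq\lambda}Q_{\lambda\lambda'}\mathbf w_{\lambda'}=\mathbf s(e_\lambda)+\sum_{\lambda'\preceq\lambda}Q_{\lambda\lambda'}\boldsymbol\epsilon_{\lambda'} \tag{3}$$
determine the $\mathbf w_\lambda$ recursively, as measurable functions of the array.

The right-hand sides have Gram matrix
$$\mathrm{Id}+Q+Q^\top+QQ^\top=(\mathrm{Id}+Q)(\mathrm{Id}+Q)^\top .$$
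Hence the $\mathbf w_\lambda$ are orthonormal, and $\mathbf w(u)=\sum_\lambda\bar\nu(ue_\lambda)\mathbf w_\lambda$ satisfies
$$\langle\mathbf w(u),\mathbf w(v)\rangle=\Sigma_0(u,v). \tag{4}$$
Let $\varrho(u)=|\mathbf s(u)-\mathbf w(u)|$. This random seminorm vanishes on functions of $l$ alone, and (3) gives
$$\varrho(e_\lambda)\le2\Big(\sum_{\lambda'\preceq\lambda}Q_{\lambda\lambda'}^2\Big)^{1/2}. \tag{5}$$
The essential point is that only functions with support at least as large as that of $e_\lambda$ enter this bound.

PROPOSITION 3.1. *For $n\in I$ and $y>0$,*
$$\|\varrho(\mathbb 1_{(N,n]}\otimes\mathbb 1_{[0,y)})\|_q\le C\Lambda^4\sqrt{y\theta}.$$

PROOF. Choose $j\ge0$ with $2^{-j}\le\theta^2<2^{1-j}$. Round $n$ and $y$ down to the nearest $n'$ and $y'$ for which $(n'-N)/N$ and $H(y')$ are multiples of $2^{-j}$. Since $H(y)\le y^2/2$, the discarded part of the rectangle has $\bar\nu$-measure at most $\min(2\theta^2,y^2)\le2y\theta$. By Lemma A.2(a), it contributes at most $C\sqrt{y\theta}$.

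The remaining indicator equals, pointwise, a function of $l$ plus at most $j(j+1)\le C\Lambda^2$ terms $c_\phi d_Jh_{(\phi,J)}$. In each term $|\lambda|\ge\theta^4/4$, $|c_\phi|\le1$, $y'\in J$ and
$$|d_J|\le H(y')/\eta\le1,\qquad \eta=\max\{H(y'),\nu(J)\}.$$
Let $\bar x_J=\min(\sup J,2\Lambda)$. We have $H(\sup J)\le2\eta$ and $\min(x,1)\le C\sqrt{H(x)}$, so $\bar x_J\le C\Lambda\sqrt\eta$. Therefore
$$|d_J|\sqrt{\bar x_J}\le C\sqrt\Lambda\,\{H(y')/\eta\}^{1/4}\eta^{1/4}\le C\sqrt{\Lambda y}.$$
By Lemma A.2(b), each term contributes at most $C\Lambda^2\sqrt{y\theta}$. □

We now pass from the noise to the process. Write
$$Y_l(f)=l^{-1/2}\sum_m\{f(X_{lm})-Ef(X_{lm})\}.$$

PROPOSITION 3.2. *The rows $l\in I$ can be coupled with independent copies $\widetilde G_l$ of $K^*(\cdot,1)$ so that*
$$\Delta_N=\max_{n\in I}\sup_\alpha\Big|\sum_{l=N+1}^n\{Y_l(f_\alpha)-\widetilde G_l(\alpha)\}\Big|$$
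*satisfies*
$$\|\Delta_N\|_q\le\frac{Cq}{\sqrt N}\log^{9/2}\frac{eN^2}{q}\qquad\text{for all }\log N\le q\le N^2 .$$

PROOF. Let the rows evolve independently according to
$$dX_{lm}=(1-X_{lm})\,dt+\sum_{m'\ne m}\sqrt{2X_{lm}X_{lm'}/l}\;d\beta_{lmm'},$$
where the $\beta_{lmm'}$, $m<m'$, are independent Brownian motions and $\beta_{lm'm}=-\beta_{lmm'}$. Up to scaling, this is the Wright–Fisher diffusion with symmetric mutation whose stationary law is uniform on the simplex [Ethier and Kurtz (1986), Chapter 10]. Take a stationary weak solution indexed by $t\in\mathbb R$, and let the array be its value at time $0$. Adjoin independent Brownian motions in the directions $\boldsymbol\epsilon_\lambda$, to obtain a cylindrical Brownian motion $\beta$ in $\mathbb H$. A subscript $t$ on $Y_l$, $\mathbf s$ or $\mathbf w$ means evaluation at the state at time $t$.

Let $\mathcal Af=xf''+(1-x)f'$, and let $P_t$ be the Laguerre semigroup generated by $\mathcal A$. For smooth $f$, Itô's formula and stationarity give
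$$dY_{l,t}(f)=Y_{l,t}(\mathcal Af-x^2f''/l)\,dt+\sqrt{2N}\,\langle\mathbf s_t(\mathbb 1_{\{l\}}\otimes f'),d\beta_t\rangle . \tag{6}$$
For bounded $f$, define
$$\widetilde Y_l(f)=\sqrt{2N}\int_{-\infty}^0\langle\mathbf w_t(\mathbb 1_{\{l\}}\otimes(P_{-t}f)'),d\beta_t\rangle .$$
By (4), these integrals have deterministic brackets. They are therefore jointly Gaussian, and independent for different $l$. By Lemma A.3, the variance of $\widetilde Y_l(f)$ is $\operatorname{Var}_\mu f-\operatorname{Cov}_\mu(f,x)^2$. We take for $\widetilde G_l(\alpha)$ a continuous version of $\widetilde Y_l(f_\alpha)$.

Fix $n$ and $\alpha$; sums over $l$ now run from $N+1$ to $n$. For $t\le0$ put $F_t=P_{\theta^2-t}f_\alpha$ and $u_t=\mathbb 1_{(N,n]}\otimes F_t'$. Then $\partial_tF_t=-\mathcal AF_t$, and $F_t$ tends to a constant, locally uniformly, as $t\to-\infty$. Applying (6) with this time-dependent test function, we obtain
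$$\sum_l\{Y_l(f_\alpha)-\widetilde Y_l(f_\alpha)\}=A_1+A_2-A_3,$$
where
$$A_1=\sum_l(Y_l-\widetilde Y_l)(f_\alpha-F_0),$$
$$A_2=\sqrt{2N}\int_{-\infty}^0\langle\mathbf s_t(u_t)-\mathbf w_t(u_t),d\beta_t\rangle,\qquad A_3=\int_{-\infty}^0\sum_l l^{-1}Y_{l,t}(x^2F_t'')\,dt .$$
With $\kappa_t=1/(e^t-1)$ as in Lemma A.3, note that $\int_{\theta^2}^\infty\kappa_t\,dt\le C\Lambda$.

For $A_1$, we have $|f_\alpha-F_0|\le1$ and $\mu((f_\alpha-F_0)^2)\le2\theta$ by Lemma A.3. Lemma A.1, with $B=CN^{3/2}$ and $v=2\theta B^2$, bounds the $L^q$ norm of the empirical part by $CN^{3/2}\theta$. The Gaussian part has variance at most $2N\theta$. Hence $\|A_1\|_q\le Cq/\sqrt N$.

For $A_2$, write $F_t'=-\int_0^\infty\mathbb 1_{[0,y)}F_t''(y)\,dy$. Proposition 3.1 and Lemma A.3 give
$$\|\varrho(u_t)\|_q\le C\Lambda^4\sqrt\theta\int_0^\infty\sqrt y\,|F_t''(y)|\,dy\le C\Lambda^4\sqrt{\theta\kappa_{\theta^2-t}} .$$
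A continuous martingale $M$ starting at zero satisfies $\|M_\infty\|_q\le C\sqrt q\,\|\langle M\rangle_\infty\|_{q/2}^{1/2}$ for $q\ge2$ [Davis (1976)]. By stationarity and Minkowski's inequality,
$$\|A_2\|_q\le C\sqrt{Nq\theta}\,\Lambda^{9/2}=Cq\Lambda^{9/2}/\sqrt N .$$

For $A_3$, we have $|x^2F_t''|\le2\kappa_{\theta^2-t}\,x$. Lemma A.1, with $B=2\sqrt N\kappa_{\theta^2-t}$ and $v=B^2$, bounds the $L^q$ norm of the integrand by $C\kappa_{\theta^2-t}\sqrt{q/N}$. Hence $\|A_3\|_q\le C\Lambda\sqrt{q/N}$.

It remains to take the supremum. Since $q\ge\log N$, a maximum over $CN^3$ variables costs only a constant factor in $L^q$. This handles all $n\in I$ and all $\alpha$ that are multiples of $N^{-2}$.

Between two such values of $\alpha$, the uncentered empirical sum is nondecreasing, and by (1) its mean increases by at most $CN^{3/2}N^{-2}$. By (2) and Jensen's inequality, the oscillation of $\sum_l\widetilde G_l$ on such an interval is bounded in $L^q$ by $\sqrt N$ times that of a Brownian motion, that is, by $C\sqrt{q/N}$. Taking the maximum over the intervals and over $n$ completes the proof. □

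PROOF OF THEOREM 2.1. Apply Proposition 3.2 independently for $N=8,16,\dots$. For $l\le8$ take $\widetilde G_l$ independent of everything else, and denote the error of this initial block by $\Delta_4$. Put $K^*(\cdot,n)=\sum_{l\le n}\widetilde G_l$, and interpolate between integers with independent Gaussian bridges. By Lemma 2.1,
$$\sup_n\|R_n\|\le C+\sum_N\Delta_N .$$

Let $q\ge2$. Since $|Y_l(f_\alpha)|\le\sqrt l$ and the supremum of $|K^*|$ on $[0,1]^2$ has Gaussian tails, we always have $\|\Delta_N\|_q\le C(N^{3/2}+\sqrt{Nq})$. So the initial block and the blocks with $N<\sqrt q$ contribute at most $Cq^{3/4}$. For $\sqrt q\le N\le e^q$, Proposition 3.2 gives
$$\|\Delta_N\|_q\le Cq^{3/4}(N/\sqrt q)^{-1/2}\log^{9/2}(eN^2/q),$$
and the sum over dyadic $N$ is again at most $Cq^{3/4}$. For $N>e^q$, we apply the proposition with moment order $\log N$ and obtain the summable bound $CN^{-1/2}\log^{11/2}N$. Thus the $L^q$ norm of $\sup_n\|R_n\|$ is at most $Cq^{3/4}$ for all $q\ge2$, which gives (i).

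Markov's inequality with $q=2\log N$ gives
$$P(\Delta_N>CN^{-1/2}\log^{11/2}N)\le N^{-2}. \tag{7}$$
Now (ii) follows from the Borel–Cantelli lemma and Lemma 2.1.

For (iii), $R_{n'}-R_n$ is a continuous function plus a nondecreasing step function with a jump of size at least $(n+1)^{-1/2}$. This proves the first claim. Next, $b$ vanishes at $\alpha_0=1-e^{-2}$, and
$$\Big|\sum_{l\le n}\widehat G_l(\alpha_0)\Big|\le n^{3/2},\qquad P(|K^*(\alpha_0,n)|>2n^{3/2})\ge e^{-Cn^2}. \tag{8}$$
Taking $n=\lceil y^{2/3}\rceil$ proves the second. □

PROOF OF THEOREM 2.2. In the construction above, $L^{-1/2}K^*(\alpha,Lr)$ is a copy of $K^*$. Its uniform distance from $K_L^*$ is at most
$$L^{-1/2}\Big(\sup_n\|R_n\|+2\|b\|+\max_{n<L}\ \sup_{n\le s\le n+1}\|K^*(\cdot,s)-K^*(\cdot,n)\|\Big).$$
The last term is a maximum of $L$ identically distributed variables with Gaussian tails. It is therefore at most $C\sqrt{\log L}$, both in mean and outside an event of probability $1/L$. Together with Theorem 2.1(i), this gives both upper bounds.

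For the lower bounds, take any coupling. Let $n=[c\sqrt{\log L}]$ with $c$ small. By (8) and scaling, the two fields differ at $(\alpha_0,n/L)$ by more than $n^{3/2}/\sqrt L$ with probability at least $L^{-1/4}$. For large $L$ this probability exceeds $n^{3/2}/\sqrt L$, so $\pi_L\ge n^{3/2}/\sqrt L$.

Finally, $K_L^*(\alpha_0,\cdot)$ is constant on each interval $[i/L,(i+1)/L)$. Hence $2\|K_L^*-K^*\|$ is at least the largest absolute increment of $K^*(\alpha_0,\cdot)$ over these $L$ intervals, whose mean is at least $c\sqrt{\log L/L}$. □

REMARK 3.1. By (7) and the proof of Lemma 2.1, a single row satisfies $\|\widehat G_l-\widetilde G_l\|\le Cl^{-1/2}\log^{11/2}l$ with probability at least $1-Cl^{-2}$. For the uniform spacings process, this raises the exponent $1/4$ of Aly, Beirlant and Horváth (1984) to $1/2$. It answers the question of Lo (2014) for simple spacings, up to the power of the logarithm.

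**4. Comments and conclusions.** The Kolmogorov–Smirnov test of Marinucci and Piccioni (2004) compares $S_L=\|K_L^*\|$ with the quantiles of $S_\infty=\sup_{[0,1]^2}|K^*|$. For this statistic the logarithm in Theorem 2.2 can be removed.

THEOREM 4.1. *For all $L\ge1$,*
$$\sup_t|P(S_L\le t)-P(S_\infty\le t)|\le CL^{-1/2}.$$

PROOF. Assume $L>8$ and use the construction of Theorem 2.1. Let $M_n=\max_{i\le n}\|K^*(\cdot,i)\|$. By Lemma A.4, it suffices to compare $\sqrt L\,S_L$ with $M_L$.

Put $D_k=k^2\Delta_{2^k}$ for $k\ge2$. Since $\sum_{k\ge2}k^{-2}<1$,
$$|\sqrt L\,S_L-M_L|\le C_1+\max_{2^k<L}D_k$$
for an absolute constant $C_1$. Proposition 3.2 gives $\|D_k\|_8\le Ck^{15/2}2^{-k/2}$, and so $P(D_k>1)\le C4^{-k}$.

If exactly one of the events $\{\sqrt L\,S_L\le t\}$ and $\{M_L\le t\}$ occurs, then either $|M_L-t|\le C_1+1$, or one of the events
$$E_k=\{D_k>1,\ |M_L-t|\le C_1+D_k\},\qquad 2^k<L,$$
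occurs. The first possibility has probability at most $CL^{-1/2}$ by Lemma A.4. The $E_k$ with $2^k>L/4$ have total probability at most $CL^{-2}$.

For the other $k$, put $n=2^{k+1}\le L/2$ and
$$M'=\max_{n\le i\le L}\|K^*(\cdot,i)-K^*(\cdot,n)\| .$$
Then $|M_L-M'|\le M_n$. Moreover, $M'$ is independent of $(D_k,M_n)$ and is distributed as $M_{L-n}$. Conditioning on $(D_k,M_n)$, and using Lemma A.4 and the Cauchy–Schwarz inequality, we get
$$P(E_k)\le CL^{-1/2}E\{(1+D_k+M_n)\mathbb 1(D_k>1)\}\le CL^{-1/2}2^{k/2}2^{-k}.$$
Summing over $k$ finishes the proof. □

Some questions remain. We have not determined the best power of the logarithm in Theorem 2.1(ii). We do not prove a lower bound matching Theorem 4.1, and the lower bounds in Theorem 2.2 concern the uniform metric only. Noisy or incompletely observed maps lie outside the present argument, which uses the exact law of the rows and their independence.

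## APPENDIX

In Lemmas A.1 and A.2 the notation is that of Section 3. For functions $\psi_l:[0,\infty)^2\to\mathbb R^d$, $l\in I$, put
$$U(\psi)=\frac1N\sum_{l\in I}\frac1{l(l-1)}\sum_{m\ne m'}\psi_l(X_{lm},X_{lm'}).$$
Functions of the first variable alone are included.

LEMMA A.1. *If $N^{-1}\sum_l\iint|\psi_l|^j\,d\mu\,d\mu\le j!\,vB^{j-2}$ for all $j\ge2$, then*
$$\|U(\psi)-EU(\psi)\|_q\le C(\sqrt{v\theta}+B\theta),$$
*with $C$ independent of $d$.*

PROOF. Let $k_l=[l/4]\ge N/4$ and $V_l=k_l^{-1}\sum_{i\le k_l}\psi_l(X_{l,2i-1},X_{l,2i})$. As in Hoeffding (1963), $U(\psi)$ is the conditional expectation of $N^{-1}\sum_lV_l$ given the unordered rows. By Jensen's inequality, it suffices to treat the latter sum.

Define $V_l'$ in the same way from independent standard exponential variables. By (1), the law of $V_l$ is at most $C_0$ times that of $V_l'$. Independently for each $l$, we may therefore realize $V_l'$ as $V_l$ with probability $1/C_0$, and as an independent variable otherwise. Then
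$$E(V_l'-EV_l'\mid V_l)=(V_l-EV_l)/C_0 .$$
A second use of Jensen's inequality reduces the problem to $N^{-1}\sum_l(V_l'-EV_l')$.

This is a sum of independent centered vectors $\xi_i$ satisfying $\sum_iE|\xi_i|^j\le\frac12j!\,\sigma^2h^{j-2}$, with $\sigma^2=32v/N^2$ and $h=8B/N^2$. Under this condition, Bernstein's inequality in Hilbert space [Pinelis and Sakhanenko (1985)] states that
$$P\Big(\Big|\sum_i\xi_i\Big|\ge r\Big)\le2\exp\Big(-\frac{r^2}{2(\sigma^2+hr)}\Big).$$
Integration gives the bound $C(\sigma\sqrt q+hq)$. □

LEMMA A.2. *Let $z=2\Lambda$.*

(a) *If $|u|\le\mathbb 1_A$, where $A\subset I\times[0,y)$ and $0<y\le\infty$, then*
$$\|\varrho(u)\|_q\le C\{\bar\nu(A)+(y\wedge z)\theta\}^{1/2}.$$

(b) *If $\lambda=(\phi,J)$, $|\lambda|\ge\theta^4/4$ and $\bar x=\min(\sup J,z)$, then*
$$\|\varrho(h_\lambda)\|_q\le C\Lambda^{3/2}\sqrt{\bar x\theta}.$$

PROOF. We have $\int_z^\infty x^j\,d\mu\le e^{-z/2}2^{j+1}j!\le\theta\,2^{j+1}j!$. So (1) and Lemma A.1 show that $\tau=\hat\nu(I\times(z,\infty))$ satisfies
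$$\|\tau\|_q\le C\theta. \tag{9}$$

(a) Apply Lemma A.1 to $x\mathbb 1_A(l,x)\mathbb 1(x\le z)$, with $B=y\wedge z$ and $v=B\bar\nu(A)$. The mean is at most $C_0\bar\nu(A)$. Adding (9) when $y>z$, we find $\|\hat\nu(A)\|_q\le C\{\bar\nu(A)+B\theta\}$. Now use $\varrho(u)\le\hat\nu(A)^{1/2}+\bar\nu(A)^{1/2}$.

(b) If $|\lambda|<\bar x\theta$, the claim follows from (a). Assume $|\lambda|\ge\bar x\theta$, and consider the vector-valued function $\mathbf e=(e_{\lambda'})_{\lambda'\preceq\lambda}$. Each point lies in the support of at most $j+2$ functions with $|\lambda'|=2^{-j}$. Hence $|\mathbf e|\le a:=C\sqrt{\Lambda/|\lambda|}$ everywhere, and
$$a\bar x\theta\le C\sqrt{\Lambda\bar x\theta}. \tag{10}$$
By (5), $\varrho(h_\lambda)\le2|\Sigma(h_\lambda,\mathbf e)-\Sigma_0(h_\lambda,\mathbf e)|$. Moreover $\Sigma(h_\lambda,\mathbf e)=U(\psi)$ with
$$\psi_l(x,x')=(1-1/l)\,xx'\,h_\lambda(l,x)\{\mathbf e(l,x)-\mathbf e(l,x')\}.$$
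Split $\psi=\psi^{(1)}+\psi^{(2)}$ according as $x\vee x'\le z$ or not.

Lemma A.1 applies to $\psi^{(1)}$ with $B=2a\bar xz$ and $v=8a^2\bar x|\lambda|$. By (10),
$$\|U(\psi^{(1)})-EU(\psi^{(1)})\|_q\le C\Lambda^{3/2}\sqrt{\bar x\theta}.$$

In $U(\psi^{(2)})$, the terms with $x'>z$ contribute at most $2a\bar x\tau$, because $\nu_l(J)\le\min(1,\sup J)\le\bar x$. The terms with $x>z$ are present only when $\bar x=z\ge1$, and they also contribute at most $2a\bar x\tau$. By (9) and (10),
$$\|U(\psi^{(2)})-EU(\psi^{(2)})\|_q\le C\sqrt{\Lambda\bar x\theta}.$$

It remains to estimate the mean. With respect to $\mu\otimes\mu$, the pair $(X_{l1},X_{l2})$ has density
$$(1-1/l)(1-2/l)\,e^{s}(1-s/l)_+^{l-3},\qquad s=x+x' .$$
This differs from $1$ by at most $C(1+s)^2/l$, by Taylor's formula for $s\le\sqrt l$ and by (1) otherwise. The Cauchy–Schwarz inequality gives $\int_J(1+x)^2d\nu\le C\sqrt{\nu(J)\bar x}$. Therefore
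$$|EU(\psi)-\Sigma_0(h_\lambda,\mathbf e)|\le\frac{Ca}N\int|h_\lambda|(1+x)^2\,d\bar\nu\le\frac{Ca\sqrt{|\lambda|\bar x}}N\le C\sqrt{\Lambda\bar x\theta}.$$
The three estimates together prove (b). □

We recall the standard properties of the Laguerre semigroup [Bakry, Gentil and Ledoux (2014), Section 2.7]. It is self-adjoint on $L^2(\mu)$, satisfies $0\le P_t\le\mathrm{Id}$, and has $x-1$ as an eigenfunction with eigenvalue $e^{-t}$. It describes the squared modulus of a complex Ornstein–Uhlenbeck process, so its kernel is a noncentral chi-square law:
$$P_tf(x)=Ef\big((1-e^{-t})\gamma_{1+\Pi(\kappa_tx)}\big),\qquad\kappa_t=1/(e^t-1).$$
Here $\Pi(s)$ is Poisson with mean $s$, and the $\gamma_k$ are Gamma$(k)$ variables independent of it.

LEMMA A.3. *Let $0<\alpha<1$, $t>0$ and $u=P_tf_\alpha$. Then $u$ is smooth, $u'(\infty)=0$, and*
$$\int_0^\infty\sqrt x\,|u''|\,dx\le\sqrt{\kappa_t},\qquad|x^2u''|\le2\kappa_tx,\qquad\mu((f_\alpha-u)^2)\le2\sqrt t .$$
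*Also, for bounded $f$,*
$$2\int_0^\infty\operatorname{Var}_\nu((P_tf)')\,dt=\operatorname{Var}_\mu f-\operatorname{Cov}_\mu(f,x)^2 .$$

PROOF. Put $\kappa=\kappa_t$, $s=x_\alpha/(1-e^{-t})$ and $p(k)=P(\Pi(s)>k)$. Then $u(x)=Ep(\Pi(\kappa x))$, so $u$ is smooth and $u'(\infty)=0$. Further, $u''(x)=\kappa^2E\,\nabla^2p(\Pi(\kappa x))$, where the second forward difference is
$$\nabla^2p(k)=P(\Pi(s)=k+2)\,\frac{k+2-s}{s}.$$
Since $E\sqrt{\gamma_{k+1}}\le\sqrt{k+1}$,
$$\int_0^\infty\sqrt x\,|u''|\,dx\le\sqrt\kappa\sum_{k\ge0}\sqrt{k+1}\,|\nabla^2p(k)|\le\frac{\sqrt\kappa}{s}E\big\{\sqrt{\Pi(s)}\,|\Pi(s)-s|\big\}\le\sqrt\kappa .$$
Differentiating the Poisson weights instead gives $x^2u''=E[p(\Pi)\{(\Pi-\kappa x)^2-\Pi\}]$ with $\Pi=\Pi(\kappa x)$. This proves the second bound.

The first bound implies $\sqrt x\,|u'(x)|\le\sqrt{\kappa_t}\le t^{-1/2}$. Using $0\le P_t\le\mathrm{Id}$ and $e^{-x}\mathcal Au=(xe^{-x}u')'$, we get
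$$\mu((f_\alpha-u)^2)\le\mu(f_\alpha(f_\alpha-u))=-x_\alpha e^{-x_\alpha}\int_0^t(P_rf_\alpha)'(x_\alpha)\,dr\le2\sqrt t .$$

The last assertion follows by integrating the identities
$$\frac d{dt}\operatorname{Var}_\mu P_tf=-2\nu\big(((P_tf)')^2\big),\qquad \nu((P_tf)')=\operatorname{Cov}_\mu(P_tf,x)=e^{-t}\operatorname{Cov}_\mu(f,x).\quad\square$$

LEMMA A.4. *Let $F$ be the distribution function of $S_\infty$, and let $M_n=\max_{i\le n}\|K^*(\cdot,i)\|$. For all real $t$ and $u\ge0$,*
$$|P(M_n\le t)-F(t/\sqrt n)|\le Cn^{-1/2},\qquad P(|M_n-t|\le u)\le C(1+u)n^{-1/2}.$$

PROOF. For $t\le1/2$, the Brownian sheet stays in $[-t,t]$ on the unit square with probability at least $\exp\{-Ct^{-2}\log^3(1/t)\}$ [Talagrand (1994)]. By (2) and the inequality of Anderson (1955), $F(t)\ge\exp(-Ct^{-3})$ for $t\le1$. Considering only the Brownian motion $K^*(\alpha_0,\cdot)$ gives $F(t)\le C\exp(-ct^{-2})$.

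Gaussian measures are log-concave [Borell (1974)], so $\log F$ is concave on $(0,\infty)$. Hence $F$ is absolutely continuous and $tF'(t)\le2F(t)|\log F(t/2)|$ almost everywhere. Combining these estimates,
$$(1+t)F'(t)\le C. \tag{11}$$
The second assertion thus follows from the first.

For the first, let $t>0$, and let $\tau$ be the first time $s$ at which $\|K^*(\cdot,s)\|=t$. By scaling,
$$0\le P(M_n\le t)-F(t/\sqrt n)\le P(\tau<n,\ M_n\le t).$$
Let $\alpha^*\in(0,1)$ be the smallest point with $|K^*(\alpha^*,\tau)|=t$. By the strong Markov property, the increments of $K^*(\alpha^*,\cdot)$ after $\tau$, multiplied by the sign of $K^*(\alpha^*,\tau)$, are conditionally a positive multiple of a Brownian motion $B$. Put $\delta=\lceil\tau\rceil-\tau$ and $j=n-\lceil\tau\rceil$. The event $M_n\le t$ requires $B(\delta+i)\le0$ for $0\le i\le j$.

Let $p_j(y)=P(\max_{0\le i\le j}B(i)\le y)$. The conditional probability of this requirement is at most
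$$Ep_j(|B(\delta)|)\le Ep_j(|B(1)|)=2P(B(1)\le0,\dots,B(j+1)\le0).$$
By Sparre Andersen's theorem [Feller (1971), Section XII.7], the last probability equals $\binom{2j+2}{j+1}4^{-j-1}$. The conditional probability is therefore at most $2(j+1)^{-1/2}\le2(n-\tau)^{-1/2}$.

Finally, $P(\tau\le s)=1-F(t/\sqrt s)$, so by (11) the density of $\tau$ is at most $C/s$. Hence
$$E\{(n-\tau)^{-1/2}\mathbb 1(\tau<n)\}\le\sqrt{2/n}+\frac Cn\int_{n/2}^n(n-s)^{-1/2}\,ds\le Cn^{-1/2}.\quad\square$$
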